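\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Yangians and the Galois group of the Bethe spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Galois group of the spectrum of the twisted inhomogeneous spin chain attached to any tensor product of minuscule representations of a Yangian. On a weight space in the interior of the weight polytope it is the full symmetric group. On every other weight space it is an explicit product of symmetric groups. In type A this covers all finite-dimensional irreducible representations with generic Drinfeld polynomials. On an interior weight space, it follows that any one non-scalar conserved quantity generates the Bethe algebra, and that the spectrum is not expressible by radicals when the dimension is at least five.
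\end{abstract}
\maketitle

\section*{Introduction}

Let $\Glie$ be a finite-dimensional complex simple Lie algebra with Yangian $Y(\Glie)$. A tensor product $V=V_1(z_1)\otimes\cdots\otimes V_n(z_n)$ of finite-dimensional $Y(\Glie)$-modules, together with a twist in the maximal torus, defines a quantum integrable system. The joint eigenvalues of its conserved quantities on a weight space $V_\mu$ are algebraic functions of the inhomogeneities $z_d$ and of the twist. We determine how these functions are permuted by analytic continuation.

The smallest case is $\Glie=\mathfrak{sl}_2$, with two copies of $\BC^2$ and weight zero. Baxter's polynomial is $Q(u)=u-s$, and the TQ relation with twist $\kappa$ reduces to
$$(s-z_1+\tfrac12)(s-z_2+\tfrac12)=\kappa\,(s-z_1-\tfrac12)(s-z_2-\tfrac12).$$
The discriminant $4\kappa+(1-\kappa)^2(z_1-z_2)^2$ is not a square, so the two Baxter polynomials are branches of one algebraic function.

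Our main result, Theorem \ref{thm: main}, treats arbitrary $n$, arbitrary minuscule modules $V_d$ and arbitrary $\mu$. Take $\mu$ dominant, and let $\lambda$ be the highest weight of $V$.
\begin{itemize}
\item If every simple root occurs in $\lambda-\mu$, the Galois group is the \textbf{full symmetric group} of degree $\dim V_\mu$.
\item In general it is a product of symmetric groups, one for each connected component of the support of $\lambda-\mu$.
\end{itemize}
This includes the Heisenberg chain, all chains of fundamental representations of $\mathfrak{sl}_{r+1}$, the vector chains of $\mathfrak{sp}_{2r}$ and $\mathfrak{so}_{2r}$, the spinor chains, and the chains built on the $27$- and $56$-dimensional modules of $E_6$ and $E_7$.

\medskip

The question comes from the program of describing spectra by Baxter's relations \cite{Baxter}. Frenkel--Hernandez \cite{FH} carried out this program for quantum affine algebras. H.~Zhang \cite{Z} proved three-term Baxter relations for all Yangians, with the Bethe Ansatz Equations in view. These relations put the eigenvalues among the solutions of a polynomial system, but do not say whether the problem splits into smaller ones or has hidden symmetries. Our theorem shows that, for minuscule chains, the only splittings come from faces of the weight polytope.

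The closest earlier results concern transitivity. Mukhin--Tarasov--Varchenko proved that monodromy is transitive on the eigenspaces of the type A Gaudin model \cite[Proposition 6.7]{MTV1}. For chains of vector representations in type A, the Bethe algebra over the ring of symmetric functions in the $z_d$ is a polynomial ring, so its spectrum is irreducible \cite{MTV2,CLV}. Monodromy along \emph{real} parameters gives actions of cactus groups on crystals \cite{White,HKRW,KMR}. The analogous Galois problem in Schubert calculus was studied by Vakil \cite{Vakil} and Sottile--White \cite{SW}. We know of no earlier determination of the full Galois group for these spin chains.

\medskip

As in the work of Harris \cite{Harris}, we look for transpositions. Candidates appear in a degeneration to the $\mathfrak{sl}_2$ Gaudin model; degenerations of this kind were used for crystals in \cite{HKRW,KMR}. The difficulty is that many pairs of eigenvalues collide at the same place in the limit, so that one only obtains products of transpositions. We prove that these collisions take place on different hypersurfaces before the limit. The proof is an induction on the number of sites and along a chain of Levi subalgebras. One step borrows an idea of Motzkin--Taussky \cite{MT}: an eigenvalue of a matrix pencil which is rational in the parameter is a polynomial.

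We do not treat non-minuscule Kirillov--Reshetikhin modules, so the types $G_2$, $F_4$ and $E_8$ are absent. Nor do we treat the homogeneous or untwisted specializations, where the group can be smaller.

Section \ref{sec: pre} introduces the Hamiltonians and the Galois group. Section \ref{sec: conf} contains the combinatorics of minuscule weights. Section \ref{sec: branch} constructs the branch loci and computes their limits. Section \ref{sec: Galois} separates the branch loci and proves the main theorem.

\section{Preliminaries}\label{sec: pre}

Let $\Hlie$ be a Cartan subalgebra, $R$ the root system and $W$ the Weyl group. We identify $\Hlie$ with $\Hlie^*$ by the invariant form for which short roots have square length $2$. In the simply-laced case all roots are called short. Choose root vectors with $(e_\gamma,e_{-\gamma})=1$, so that $[e_\gamma,e_{-\gamma}]=\gamma$. For a real number $p$ put $p_\pm=\max(\pm p,0)$.

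A \emph{chain} is a sequence $V_1,\dots,V_n$ of non-trivial minuscule $\Glie$-modules, whose indices are called \emph{sites}. The set $\Lambda_d$ of weights of $V_d$ is one $W$-orbit, and each weight has multiplicity one. For $\xi\in\Lambda_d$ we have $(\xi,\gamma^\vee)\in\{0,\pm1\}$, and $e_\gamma e_{-\gamma}$ acts on the weight $\xi$ by $(\xi,\gamma)_+$. Once simple roots $(\alpha_i)_{i\in I}$ are chosen, the highest weight $\lambda_d$ of $V_d$ is a fundamental weight $\varpi_{i(d)}$. Put $\lambda=\sum_d\lambda_d$.

We take $\hbar=1$ and use Drinfeld's generators $X,J(X)$ of $Y(\Glie)$, for $X\in\Glie$. If $\Omega$ is the Casimir tensor, then
$$\Delta J(X)=J(X)\otimes1+1\otimes J(X)+\tfrac12[X\otimes1,\Omega].$$
Letting $J(X)$ act as $z_dX$ extends $V_d$ to a fundamental $Y(\Glie)$-module $V_d(z_d)$; see \cite{CP}. The twist is $e^t$, where $t\in\Hlie$ satisfies $e^{(\gamma,t)}\neq1$ for all roots $\gamma$. For $h\in\Hlie$ put
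\begin{equation}\label{equ: Casimir}
H(h)=J(h)-\frac14\sum_{\gamma>0}(\gamma,h)\coth\frac{(\gamma,t)}2\,C_\gamma,\qquad C_\gamma=e_\gamma e_{-\gamma}+e_{-\gamma}e_\gamma .
\end{equation}
These elements are the coefficients of Toledano Laredo's flat trigonometric Casimir connection, and they commute with each other \cite{TL}. Together with $\Hlie$ they span the quadratic part of the Bethe subalgebra of $Y(\Glie)$, which is generated by the twisted transfer matrices \cite{IR,Ilin}. Commutativity is the only property used in the proof of Theorem \ref{thm: main}.

A \emph{configuration} is an element $x=(x_d)$ of $\prod_d\Lambda_d$, and its weight is $\sum_d x_d$. The set $\CX_\mu$ of configurations of weight $\mu$ indexes a basis $(v_x)$ of $V_\mu$. The coproduct gives
\begin{gather}
H(h)v_x=\sum_d\big(z_dx_d+D(x_d),h\big)v_x+\sum_{d<d'}\sum_{\gamma\in R}\frac{(\gamma,h)}{1-e^{(\gamma,t)}}\,e_\gamma^{(d)}e_{-\gamma}^{(d')}v_x,\label{equ: H}\\
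D(\xi):=-\frac14\sum_{\gamma>0}|(\xi,\gamma)|\coth\frac{(\gamma,t)}2\;\gamma .\nonumber
\end{gather}
These formulas do not depend on the choice of positive roots. A common translation of the $z_d$ changes $H(h)$ on $V_\mu$ by a scalar. Conjugation by the diagonal operator $e^t$ on the first site turns \eqref{equ: H} into the Hamiltonian of the cyclically rotated chain. So any given site may be assumed to be the last one.

\begin{lem}\label{lem: perturbation}
Let $A(h)$ be commuting operators on a finite-dimensional space $U=\bigoplus_pU_p$, depending linearly on $h$ in a subspace of $\Hlie$. Suppose that
$$A(h)=\sum_p(\ell_p,h)\,\mathrm{pr}_p+B(h),\qquad \|B(h)\|\le M|h|,$$
and put $\Gamma=\min_{p\ne q}|\ell_p-\ell_q|$. If $\Gamma/M$ is large enough, the joint generalized eigenspaces with eigenvalue at distance $O(M)$ from $\ell_p$ add up to the graph of a map $U_p\to\bigoplus_{q\ne p}U_q$ of norm $O(M/\Gamma)$. This graph depends holomorphically on $A$. After identifying it with $U_p$, the operator $A(h)$ acts on it as
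$$(\ell_p,h)+B_{pp}(h)+O(M^2|h|/\Gamma).$$
If $\ell_p=\ell_p^0/w$, with $\ell^0_p$ and $B$ fixed, then for generic $h$ the last term is
$$w\sum_{q\ne p}\frac{B_{pq}(h)B_{qp}(h)}{(\ell^0_p-\ell^0_q,h)}+O(w^2).$$
\end{lem}
\begin{proof}
Choose a unit vector $h_0$ such that all $|(\ell_p-\ell_q,h_0)|$ exceed a fixed multiple of $\Gamma$. The Riesz projectors of $A(h_0)$ give graphs of maps $Z_{qp}$ of the stated size \cite[Chapter II]{Kato}. They are stable under every $A(h)$, which acts on the $p$-th graph as $(\ell_p,h)+B_{pp}(h)+\sum_qB_{pq}(h)Z_{qp}$. In the last situation, stability gives $Z_{qp}=wB_{qp}(h)/(\ell^0_p-\ell^0_q,h)+O(w^2)$.
\end{proof}

Apply the lemma to \eqref{equ: H} with $\ell_x=\sum_dz_dx_d$. Let $M(t)\geq 1$ be a continuous bound for the part of $H$ independent of $z$. For a large constant $C_0$, the joint spectrum is simple on
$$\mathcal V=\{(t,z):\ |\ell_x-\ell_y|>C_0M(t)\ \text{for all }x\ne y\text{ in }\CX_\mu\}.$$
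On this set the eigenlines are labeled by $\CX_\mu$, the line $x$ being close to $\BC v_x$. The set $\mathcal V$ is connected, because any path along which the $\ell_x$ are distinct lies in $\mathcal V$ once $z$ is multiplied by a large number.

\begin{defi}
Put $\BK=\BC(z_1,\dots,z_n,e^{(\alpha_i,t)}:i\in I)$. Let $\mathcal B_\mu$ be the $\BK$-algebra generated by the $H(h)$ on $\BK\otimes V_\mu$. Let $G_\mu\subseteq\Sym(\CX_\mu)$ be the Galois group of the joint eigenvalues over $\BK$. It equals the monodromy group of the eigenlines over the locus where the joint spectrum is simple \cite{Harris}.
\end{defi}

Since the spectrum is generically simple, $\mathcal B_\mu$ is \'etale of dimension $\dim V_\mu$ and is its own centralizer. Hence it is the image of the whole Bethe subalgebra, and it contains every operator with entries in $\BK$ that commutes with the $H(h)$.

\section{Configurations of minuscule weights}\label{sec: conf}

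Say that a root $\gamma$ \emph{separates} the pair $(\xi,\xi')$ if $(\xi,\gamma)>0>(\xi',\gamma)$.

\begin{lem}\label{lem: separating}
For $\xi,\xi'\in\Lambda_d$, the difference $\xi-\xi'$ is a non-negative combination of short roots separating $(\xi,\xi')$.
\end{lem}
\begin{proof}
Take a regular real $\rho$ and a small $s>0$. Let $C$ and $wC$ be the chambers containing $\xi+s\xi'+s^2\rho$ and $\xi'+s\xi+s^2\rho$. Then $\xi'=w\xi$. So $\xi-\xi'$ is a non-negative combination of roots positive on $C$ and negative on $wC$, and all such roots separate $(\xi,\xi')$.

A long root occurs only in types B and C. It is a sum $\gamma_1+\gamma_2$ of short roots, with coroot $\frac12(\gamma_1^\vee+\gamma_2^\vee)$. If it separates $(\xi,\xi')$, then so do $\gamma_1$ and $\gamma_2$.
\end{proof}

Let $a\ne b$ be sites and $\alpha$ a short root. Call $x$ \emph{admissible} for $(a,b,\alpha)$ if $(x_a,\alpha)=1$ and $(x_b,\alpha)=-1$. Its \emph{partner} is obtained by replacing $(x_a,x_b)$ with $(x_a-\alpha,x_b+\alpha)$.

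\begin{lem}\label{lem: connected graph}
The graph on $\CX_\mu$ whose edges join admissible configurations to their partners, for all $(a,b,\alpha)$, is connected.
\end{lem}
\begin{proof}
Let $x\ne y$ and $\delta_d=x_d-y_d$. Since $\sum_d\delta_d=0$, there are sites with $(\delta_a,\delta_b)<0$. By Lemma \ref{lem: separating}, some short root $\alpha$ separating $(x_a,y_a)$ satisfies $(\alpha,\delta_b)<0$. Then $x$ is admissible for $(a,b,\alpha)$, or $y$ is admissible for $(b,a,\alpha)$. In either case, passing to the partner replaces $(\delta_a,\delta_b)$ by $(\delta_a-\alpha,\delta_b+\alpha)$. As $(\delta_a,\alpha)=2$, this decreases $\sum_d|\delta_d|^2$.
\end{proof}

For a subsystem $K$ of $R$, write $\xi^K$ for the orthogonal projection of $\xi$ to $\spn K$. A site $d$ is \emph{$K$-active} in $x$ if $x_d^K\ne0$. If $K$ is an irreducible parabolic subsystem, the weights $x_d^K$ at the active sites form a configuration for a chain of type $K$. We call this chain the \emph{$K$-chain} of $x$.

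The weight polytope of $V$ is $\sum_d\operatorname{conv}\Lambda_d=\operatorname{conv}W\lambda$. Let $R(x)$ be the set of roots parallel to its smallest face containing the weight $\mu$ of $x$. Call $x$ and $\mu$ \emph{interior} if $R(x)=R$.

Choose simple roots making $\mu$ dominant, and let $J\subseteq I$ be the support of $\lambda-\mu$. Every $y\in\CX_\mu$ has $y_d\in W_J\lambda_d$. A dominant weight with $J=I$ is interior, since $(\mu,w\eta)\le(\mu,\eta)<(\lambda,\eta)$ for all dominant $\eta\neq0$ and all $w\in W$. Applying this to each component of $J$ gives the following facts.
\begin{itemize}
\item The subsystem $R(x)$ is the standard parabolic subsystem $R_J$.
\item A site $d$ is active for at most one component of $R(x)$, namely the one containing $i(d)$.
\item For each component $K$, the configuration $x^K$ is interior for the $K$-chain.
\end{itemize}

\begin{lem}\label{lem: face}
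Let $K$ be a component of $R(x)$, let $a$ be a $K$-active site, and put $\eta=x_a-x_a^K$.
\begin{itemize}
\item[(a)] Each $x_d$ maximizes $(\cdot,\eta)$ on $\Lambda_d$. If $d$ is $K$-active, the set of maximizers is $W_Kx_d$. If $K\ne R$, then $\eta\ne0$.
\item[(b)] If $\gamma\in R\setminus K$ and $(x_a,\gamma)>0$, then $(x_d,\gamma)\ge0$ for all $d$.
\end{itemize}
\end{lem}
\begin{proof}
Use the simple roots chosen above, so that $\eta=\varpi_{i(a)}-\varpi_{i(a)}^K$. The projection $\varpi_{i(a)}^K$ is a strictly positive combination of the simple roots of $K$. Hence $\eta$ is a strictly positive combination of the $\varpi_j$, where $j$ runs over the nodes outside $K$ and adjacent to $K$. This gives (a).

For (b), some $W_K$-conjugate of $\gamma$ has a positive coefficient at $i(a)$. Its support is connected and not contained in $K$, so it contains a node adjacent to $K$. Therefore $(\gamma,\eta)>0$. If $(x_d,\gamma)<0$, then $x_d+\gamma\in\Lambda_d$, contradicting (a).
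\end{proof}

For a set $S$ of sites, let $x_S$ be the restriction of $x$ to $S$. The subsystem $R(x_S)$ grows with $S$. Call $S$ \emph{connected} for $x$ if $R(x_S)$ is irreducible and all sites of $S$ are active for it. If $x$ is admissible for $(a,b,\alpha)$, then $\alpha\in R(x_{\{a,b\}})$, so $\{a,b\}$ is connected.

\begin{lem}\label{lem: growth}
Let $x$ be admissible for $(a,b,\alpha)$. If $S\supsetneq\{a,b\}$ is connected, then $S\setminus\{c\}$ is connected for some $c\in S\setminus\{a,b\}$.
\end{lem}
\begin{proof}
Passing to the $R(x_S)$-chain, we may assume that $x_S$ is interior. It suffices to show that any connected $S'$ with $\{a,b\}\subseteq S'\subsetneq S$ can be enlarged by one site to a connected set. Put $K=R(x_{S'})$. If $K=R$, any site will do.

Otherwise $\eta=x_a-x_a^K$ is non-zero. Since $x_S$ is interior, some $x_c$ with $c\in S\setminus S'$ does not maximize $(\cdot,\eta)$. Let $K^+$ be the component of $R(x_{S'\cup\{c\}})$ containing $K$. If $c$ were not $K^+$-active, then $x_{S'}^{K^+}$ would be interior, so $K^+=K$. Lemma \ref{lem: face}(a) would then contradict the choice of $c$. So all sites of $S'\cup\{c\}$ are $K^+$-active, and this set is connected.
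\end{proof}

\begin{lem}\label{lem: factorization}
For $x\in\CX_\mu$, the space $V_\mu$ is the tensor product, over the components $K$ of $R(x)$, of the spaces of weight $\mu^K$ in the $K$-chains. Up to a scalar, $H(h)$ is the sum of the Hamiltonians $H_K(h^K)$ of these chains.
\end{lem}
\begin{proof}
Every $y\in\CX_\mu$ has $y_d\in W_J\lambda_d$. So roots outside $R_J$ do not contribute to the second sum in \eqref{equ: H}. For such a positive root $\gamma$, the sum $\sum_d|(y_d,\gamma)|=(\mu,\gamma)$ does not depend on $y$. The component of $y_d$ orthogonal to $R_J$ does not depend on $y$ either.
\end{proof}

\section{Branch loci}\label{sec: branch}

Throughout this section $(a,b,\alpha)$ is fixed. Sites other than $a$ and $b$ are called \emph{spectators}. Put
$$\eps=(\alpha,t),\qquad u=\eps(z_a-z_b),\qquad u_d=\eps(z_d-z_b)\quad(d\ne a,b).$$

\subsection{Construction}
Choose a real $\tau\in\alpha^\perp$ with $(\gamma,\tau)\notin2\pi\mathbb Z$ for all $\gamma\ne\pm\alpha$. We restrict the parameters as follows.
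\begin{itemize}
\item The imaginary part of $t$ lies in a small ball around $\tau$, and $0<|\eps|<\eps_0$.
\item The variable $u$ lies within distance $1$ of the segment $[2\iota,\varrho\iota]$, where $\iota=\sqrt{-1}$.
\item We have $|\sum_{d\ne a,b}u_d(y_d-y'_d)|>C$ for any two distinct configurations $y,y'$ of the spectators.
\end{itemize}
We choose $\varrho$ large, then $C$ large, then $\eps_0$ small. This domain is connected, and it meets $\mathcal V$ at $u=\varrho\iota$. It is stable under translating $t$ by real vectors in $\alpha^\perp$. All coefficients of $\eps H$, other than those involving the $u_d$, are bounded on it.

Apply Lemma \ref{lem: perturbation} to $\eps H$, with one block for each configuration of the spectators. Up to scalars, the operator on a block is
\begin{equation}\label{equ: Gaudin}
u\,h^{(a)}-\tfrac12(\alpha,h)\,C_\alpha+O(\eps)+O(1/C),
\end{equation}
acting on a weight space of $V_a\otimes V_b$. The operators with $h\in\alpha^\perp$ split the block further, according to the class of $x_a$ modulo $\BC\alpha$. The resulting pieces are stable under all $H(h)$. They are lines, and planes $\Pi_x$ close to $\BC v_x+\BC v_y$, where $x$ is admissible and $y$ is its partner. Different pieces have no joint eigenvalue in common.

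By \eqref{equ: Gaudin}, the discriminant of $\eps H(\alpha)$ on $\Pi_x$ is $4u^2+16+O(\eps)+O(1/C)$. In the allowed range of $u$ it therefore has exactly one zero, which is simple and close to $2\iota$. We write this zero locus as
$$F_x=0,\qquad F_x(t,z)=z_a-z_b-\varphi_x\big(t,(z_d-z_b)_{d\neq a,b}\big),$$
with $\varphi_x$ holomorphic. Within our domain, the joint spectrum is simple away from these hypersurfaces.

The same construction applies to all subchains containing $a,b$ and to their $K$-chains with $\alpha\in K$. We choose the constants to work for all of them. We write $F_{x_S}$ and $F_x^K$ for the corresponding functions, and regard them as functions on the original domain. If $K$ is the component of $R(x)$ containing $\alpha$, Lemma \ref{lem: factorization} gives
\begin{equation}\label{equ: F face}
F_x=F_x^K .
\end{equation}

\begin{lem}\label{lem: transposition}
Let $x\in\CX_\mu$ be admissible with partner $y$. If $F_x\ne F_{x'}$ for every other admissible $x'\in\CX_\mu$, then $G_\mu$ contains the transposition of $x$ and $y$.
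\end{lem}
\begin{proof}
Fix generic values of $t$ and of the $u_d$. Start at $u=\varrho\iota$, where the two eigenlines in $\Pi_x$ have labels $x$ and $y$. Move $u$ along a loop which encircles the zero of $F_x$ once and no zero of any other $F_{x'}$. This exchanges the two eigenlines in $\Pi_x$ and fixes all the others.
\end{proof}

\subsection{Three limits}
Put $g_\gamma=\big(4\sinh^2\frac{(\gamma,t)}2\big)^{-1}$. The functions $g_\gamma$ for $\gamma>0$ are linearly independent, as one sees from their poles.

\begin{lem}\label{lem: far site}
Let $c$ be a spectator, $S$ the set of the other sites, and $w=z_c^{-1}$. As $w\to0$ with the other parameters fixed,
$$F_x(t,z)=F_{x_S}(t+wx_c,z)+O(w^2).$$
\end{lem}
\begin{proof}
Assume that $c$ is the last site. Let $H'$ be the Hamiltonian of the subchain $S$, and let $E_\gamma=\sum_{d\in S}e^{(d)}_\gamma$. Put $\xi=x_c$ and $\nu=\mu-\xi$. Apply Lemma \ref{lem: perturbation} with blocks indexed by the weight at $c$. Since $(1-e^{(\gamma,t)})^{-1}(1-e^{-(\gamma,t)})^{-1}=-g_\gamma$, the operator on the block $\xi$ is
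\begin{equation}\label{equ: effective}
\big(z_c\xi+D(\xi),h\big)+H'(h)+w\sum_{\gamma\in R}(\gamma,h)\,g_\gamma\,(\xi,\gamma)_+E_{-\gamma}E_\gamma+O(w^2).
\end{equation}
On this block $E_{-\gamma}E_\gamma=\frac12(C_\gamma-(\nu,\gamma))$, with $C_\gamma$ acting on the subchain. So, up to a scalar, the coefficient of $w$ is $\frac12\sum_{\gamma>0}(\gamma,h)(\gamma,\xi)g_\gamma C_\gamma$. By \eqref{equ: Casimir}, this is the derivative of $H'(h)$ with respect to $t$ in the direction $\xi$. The lemma follows because the zero of the discriminant is simple.
\end{proof}

\begin{lem}\label{lem: two sites}
If $x,x'$ are admissible and $F_x=F_{x'}$, then $x_a-x'_a=x_b-x'_b$.
\end{lem}
\begin{proof}
By Lemma \ref{lem: far site} we may assume that there are no spectators. We do not assume that $x$ and $x'$ have the same weight. Write $\bar\xi$ for the projection of $\xi$ to $\alpha^\perp$.

Entries of $\eps H$ between different pieces of \eqref{equ: Gaudin} are $O(\eps)$. So, up to $O(\eps^2)$, the operator $\eps H(\alpha)$ on $\Pi_x$ is the corresponding $2\times2$ submatrix of \eqref{equ: H}. The product of its off-diagonal entries is $4\eps^2g_\alpha=4+O(\eps^2)$. Computing the discriminant gives
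$$\varphi_x=\frac{2\iota}{\eps}-\frac12\big(\zeta(\bar x_a)-\zeta(\bar x_b)\big)+O(\eps),\qquad \zeta(\bar\xi):=\big(D(\bar\xi+\tfrac\alpha2)-D(\bar\xi-\tfrac\alpha2),\alpha\big)\big|_{\eps=0}.$$
If $(\gamma,\alpha)>0$, minusculeness gives $(\bar\xi+\frac\alpha2,\gamma)\ge0\ge(\bar\xi-\frac\alpha2,\gamma)$. Hence
$$\zeta(\bar\xi)=-\frac12\sum_{\gamma\ne\alpha,\ (\gamma,\alpha)>0}(\gamma,\alpha)\,(\bar\xi,\gamma)\coth\frac{(\bar\gamma,t)}2 .$$
This expression is linear in $\bar\xi$. The terms for $\gamma$ and $-s_\alpha\gamma$ are equal. Otherwise the $\bar\gamma$ are distinct up to sign, so the corresponding functions $\coth$ are linearly independent. As $R$ is irreducible, the roots not orthogonal to $\alpha$ span $\Hlie$. Thus $\zeta$ is injective on $\alpha^\perp$, and $\bar x_a-\bar x_b=\bar x'_a-\bar x'_b$. The components along $\alpha$ agree by admissibility.
\end{proof}

\begin{lem}\label{lem: Levi}
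Let $K\ni\alpha$ be an irreducible standard parabolic subsystem obtained by removing one node $j$, and put $\eta=\varpi_j$. There are real numbers $\sigma_d$ such that, locally uniformly,
$$\lim_{s\to\pm\infty}F_x(t+s\eta,z)=F_x^K(t,z\mp\sigma/4).$$
All $K$-active sites with $x_d\in W_K\lambda_d$ have the same value $\sigma_d=\sigma_0$. Any other $K$-active site has $\sigma_d<\sigma_0$.
\end{lem}
\begin{proof}
For $(\gamma,\eta)\ne0$, the coefficient $(1-e^{(\gamma,t+s\eta)})^{-1}$ tends to $0$ or $1$, according to the sign of $s(\gamma,\eta)$. So the limit of $H$ is block triangular with respect to $\sum_d d\,(y_d,\eta)$. Its diagonal part only involves hopping by roots of $K$. This part preserves the span of the $v_y$ with $y_d\in W_Kx_d$ for all $d$.

Put $R^+_\eta=\{\gamma\in R:(\gamma,\eta)>0\}$. The map $\xi\mapsto\sum_{\gamma\in R^+_\eta}|(\xi,\gamma)|\gamma^K$ is $W_K$-equivariant. The stabilizer in $W_K$ of a non-zero $x_d^K$ fixes only a line in $\spn K$. So on $W_Kx_d$ this map equals $\sigma_d\xi^K$ for some $\sigma_d$. For inactive sites it vanishes, and we put $\sigma_d=0$. Up to scalars, the diagonal part on the above span is therefore the Hamiltonian of the $K$-chain, with $z_d$ replaced by $z_d\mp\sigma_d/4$. The two joint eigenvalues on $\Pi_x$ are identified by their position in \eqref{equ: Gaudin}. They tend to the corresponding eigenvalues of this $K$-chain, which proves the limit formula.

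By Schur's lemma, the linear map $\xi\mapsto\sum_{\gamma\in R^+_\eta}(\xi,\gamma)\gamma^K$ equals $\sigma_0\xi^K$ for a constant $\sigma_0$. If $x_d\in W_K\lambda_d$, then $(x_d,\gamma)\ge0$ for all $\gamma\in R_\eta^+$, so $\sigma_d=\sigma_0$.

For any other active site, let $\xi$ be the $K$-dominant element of $W_Kx_d$. Then $(\xi,\alpha_j)<0$. The highest root $\beta$ of $K$ satisfies $(\xi,\beta)>0$, and
$$(\sigma_d-\sigma_0)(\xi,\beta)=2\sum_{\gamma\in R^+_\eta}(\xi,\gamma)_-(\gamma,\beta).$$
If $(\xi,\gamma)<0$, then $(\gamma,\beta)\le0$, because the weight $\xi-\beta$ is minuscule. So no term is positive. The term $\gamma=\alpha_j$ is negative.
\end{proof}

\section{The Galois group}\label{sec: Galois}

\subsection{Separation of branch loci}
Write $\partial_\eta$ for the derivative with respect to $t$ in the direction $\eta$.

\begin{prop}\label{prop: key}
Let $x\in\CX_\mu$ be admissible for $(a,b,\alpha)$.
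\begin{itemize}
\item[(a)] Let $K$ be the component of $R(x)$ containing $\alpha$. Then $\partial_\eta F_x=0$ if and only if $\eta\perp K$.
\item[(b)] Suppose that $n=2$, or that the complement of some spectator is connected for $x$. Then $F_x\ne F_{x'}$ for every other admissible $x'\in\CX_\mu$.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on $n$, for all root systems at once, proving (b) before (a).

{\bf Step 1: proof of (b).} Suppose $F_x=F_{x'}$ and put $\delta_d=x_d-x'_d$. Then $\sum_d\delta_d=0$, and $\delta_a=\delta_b$ by Lemma \ref{lem: two sites}. This settles the case $n=2$.

Let $n\ge3$, and let $c$ be a spectator whose complement $S$ is connected for $x$. Put $K=R(x_S)$. Lemma \ref{lem: far site} gives $F_{x_S}=F_{x'_S}$ and $\partial_{\delta_c}F_{x_S}=0$. By (a) for $n-1$ sites, we get $\delta_c\perp K$, and $K$ is also the component of $R(x'_S)$ containing $\alpha$.

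We claim that $\delta_a\in\spn K$. If not, Lemma \ref{lem: separating} provides a root $\gamma\notin K$ separating $(x_a,x'_a)$. Apply Lemma \ref{lem: face}(b) to $(x_S,\gamma)$ and to $(x'_S,-\gamma)$. It gives $(\delta_d,\gamma^\vee)\ge0$ for all $d\in S$. Since $(\delta_a,\gamma^\vee)=(\delta_b,\gamma^\vee)=2$, we obtain $(\delta_c,\gamma^\vee)\le-4$. This is impossible for a difference of two minuscule weights.

Hence $x_a-x_a^K=x'_a-(x'_a)^K$. Lemma \ref{lem: face}(a), applied to $x_S$ and to $x'_S$, now gives $x'_d\in W_Kx_d$ for all $d\in S$. Therefore $\delta_c=-\sum_{d\in S}\delta_d$ lies in $\spn K$, and so $\delta_c=0$. Thus $x_S$ and $x'_S$ have the same weight. By Lemma \ref{lem: growth}, part (b) for $n-1$ sites applies to $x_S$, and gives $x=x'$.

{\bf Step 2: a chain of Levi subsystems.} We turn to (a). By \eqref{equ: F face} we may assume that $x$ is interior. We must show that $F_x$ is not invariant in any direction $\eta\ne0$. We first define a site $c$, its complement $S$, and a subsystem $L_0$.

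If $n\ge3$, use Lemma \ref{lem: growth} to choose a spectator $c$ with connected complement $S$, and put $L_0=R(x_S)$.

If $n=2$, put $c=b$, $S=\{a\}$ and $L_0=\{\pm\alpha\}$. Choose positive roots such that $\alpha$ is simple and $x_a-\frac\alpha2$ is dominant. Then $x_a$ is dominant. Indeed, suppose that $\gamma\neq\alpha$ is positive with $(x_a,\gamma^\vee)=-1$. Since $\alpha$ is short, $(x_a-\alpha,\gamma^\vee)\le0$, so $(x_a-\frac\alpha2,\gamma)<0$, a contradiction.

In both cases, the following holds for $k=0$.
\begin{itemize}
\item[$(*)_k$] For a suitable choice of simple roots, $L_k$ is an irreducible standard parabolic subsystem, and each $d\in S$ is $L_k$-active with $x_d\in W_{L_k}\lambda_d$.
\end{itemize}
Suppose that $(*)_k$ holds and $L_k\ne R$. Let $J'$ be the set of nodes neither in $L_k$ nor adjacent to it. The group $W_{J'}$ fixes $L_k$ and $x_S$ pointwise. Conjugating the simple roots by $W_{J'}$, we may thus assume that $x_c$ is $J'$-dominant.

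Let $\xi$ be the $L_k$-dominant element of $W_{L_k}x_c$. It is not dominant, since otherwise $\mu$ would lie on a proper face. So $(\xi,\alpha_j)<0$ for some node $j$ adjacent to $L_k$. Define $L_{k+1}$ by adding this node. Then $(*)_{k+1}$ holds and $c$ is $L_{k+1}$-active. We obtain $L_0\subset L_1\subset\cdots\subset L_m=R$.

Put $F^{(k)}=F_x^{L_k}$, and call $F^{(k)}$ \emph{generic} if $\partial_\eta F^{(k)}\neq0$ for all non-zero $\eta\in\spn L_k$. The function $F^{(0)}$ is generic. For $n=2$, this is because it has a pole at $\eps=0$. For $n\ge3$, it tends to $F_{x_S}$ as $z_c\to\infty$, and (a) for $n-1$ sites applies.

{\bf Step 3: if $c$ is $L_k$-active, then $F^{(k)}$ depends on $z_c$.} This is clear for $n=2$, so let $n\ge3$. By Lemma \ref{lem: Levi}, $F^{(k)}$ is a limit of translates of $F^{(k+1)}$. So we only need to treat the smallest $k$ for which $c$ is active, and this is $0$ or $1$.

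If $c$ is $L_0$-active, Lemma \ref{lem: far site} shows that the coefficient of $z_c^{-1}$ in $F^{(0)}$ is the derivative of $F_{x_S}$ in the direction $x_c^{L_0}$. It is non-zero by (a) for $n-1$ sites.

Now suppose that $c$ is not $L_0$-active. We work in the $L_1$-chain, and assume that $F^{(1)}$ is independent of $z_c$. Fix generic values of the parameters other than $z_c$ on the hypersurface $F^{(1)}=0$, and let $z_c$ vary. Step 1 applies to the $L_1$-chain. So for large generic $z_c$ exactly one joint eigenvalue is multiple, namely the double eigenvalue on $\Pi_x$.

For generic $h$, the characteristic polynomial of $H(h)$ therefore has exactly one multiple root over $\BC(z_c)$. This root is a rational function of $z_c$. It is integral over $\BC[z_c]$, so it is a polynomial. By linearity in $h$, the eigenvalue of every $H(h)$ on $\Pi_x$ is a polynomial in $z_c$.

Take $h=\eta$, the fundamental weight of $L_1$ at the node $j$ added to $L_0$. We expand this eigenvalue by \eqref{equ: effective}, where now $\xi=x_c^{L_1}$ and $\nu=\sum_{d\in S}x_d^{L_1}$. By $(*)_0$, on the $\nu$-weight space of the subchain $S$ the operator $H'(\eta)$ is scalar, and $E_\gamma=0$ whenever $(\gamma,\eta)>0$. For these $\gamma$ we get $E_\gamma E_{-\gamma}=(\nu,\gamma)\ge0$. So the coefficient of $z_c^{-1}$ is the scalar
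$$-\sum_{\gamma\in L_1,\ (\gamma,\eta)>0}(\gamma,\eta)\,(\xi,\gamma)_-\,(\nu,\gamma)\,g_\gamma .$$
The weight $\xi$ is fixed by $W_{L_0}$ and $(\xi,\alpha_j)<0$. Hence $(\xi,\gamma)<0$ for all $\gamma\in W_{L_0}\alpha_j$. The average of $(\nu,\gamma)$ over this orbit is $(\nu-\nu^{L_0},\alpha_j)$, which is positive by the proof of Lemma \ref{lem: face}.

So some coefficient in the sum is non-zero. By linear independence of the $g_\gamma$, the sum is non-zero for generic $t$. The variable $t$ is unconstrained on $F^{(1)}=0$, since this equation can be solved for $z_a$. But a polynomial has no term in $z_c^{-1}$, a contradiction.

{\bf Step 4: if $F^{(k)}$ is generic, then so is $F^{(k+1)}$.} Suppose $\partial_\eta F^{(k+1)}=0$ for a non-zero $\eta\in\spn L_{k+1}$. Passing to the limit in Lemma \ref{lem: Levi} gives $\partial_\eta F^{(k)}=0$, so $\eta\perp L_k$. Thus $\eta$ is proportional to the direction used in that lemma, and $F^{(k+1)}$ equals both of its limits:
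$$F^{(k+1)}(t,z)=F^{(k)}(t,z-\sigma/4)=F^{(k)}(t,z+\sigma/4).$$
If $c$ is not $L_k$-active, then $F^{(k+1)}$ is independent of $z_c$, contrary to Step 3.

If $c$ is $L_k$-active, then $\sigma_d=\sigma_0$ for $d\in S$, while $\sigma_c<\sigma_0$ by the choice of $L_{k+1}$. As $F^{(k)}$ depends only on differences of the $z_d$, it is periodic in $z_c$. For $n=2$ this is absurd. For $n\ge3$, the function $F^{(k)}$ has a limit as $z_c\to\infty$, so it is independent of $z_c$. This again contradicts Step 3.

It follows that $F_x=F^{(m)}$ is generic, which proves (a).
\end{proof}

\subsection{The main theorem and its consequences}

\begin{theorem}\label{thm: main}
Let $V=V_1(z_1)\otimes\cdots\otimes V_n(z_n)$ be a tensor product of minuscule $Y(\Glie)$-modules, and let $\mu$ be a weight of $V$. Choose simple roots making $\mu$ dominant.
\begin{itemize}
\item[(a)] If every simple root occurs in $\lambda-\mu$, then $G_\mu=\Sym(\CX_\mu)$.
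\item[(b)] In general, write $\lambda-\mu=\sum_K\beta_K$, where $K$ runs over the connected components of the support and $\beta_K$ is supported on $K$. Put $N_K=\dim V_{\lambda-\beta_K}$. Then $G_\mu=\prod_K\Sym_{N_K}$, with its product action on a set of size $\prod_KN_K=\dim V_\mu$.
\end{itemize}
\end{theorem}
\begin{proof}
In case (a) every $x\in\CX_\mu$ is interior, so the set of all sites is connected for $x$. By Lemma \ref{lem: growth}, Proposition \ref{prop: key}(b) applies to every admissible $x$, for every $(a,b,\alpha)$. By Lemma \ref{lem: transposition}, $G_\mu$ contains the transposition along each edge of the graph of Lemma \ref{lem: connected graph}. That graph is connected, so $G_\mu=\Sym(\CX_\mu)$.

For (b), apply Lemma \ref{lem: factorization}. The $K$-chain has interior weight, and its weight space has dimension $N_K$. It depends only on the $z_d$ with $i(d)\in K$ and the $e^{(\alpha_i,t)}$ with $i\in K$. These sets of variables are disjoint for different $K$. So the monodromy group is the product of the groups given by (a).
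\end{proof}

\begin{example}
For the Heisenberg chain with $n$ sites and $k$ magnons, the group is $\Sym_{\binom nk}$. For two copies of the $56$-dimensional module of $E_7$ and weight zero, it is $\Sym_{56}$. For $\mathfrak{sl}_4$ with highest weights $(\varpi_1,\varpi_1,\varpi_3,\varpi_3)$ and $\mu=2\varpi_2$, we have $\lambda-\mu=\alpha_1+\alpha_3$. The weight space has dimension $4$ and the group is $\Sym_2\times\Sym_2$.
\end{example}

\begin{cor}
Let $\mu$ be interior and put $N=\dim V_\mu$. Let $T$ be a non-scalar operator on $\BK\otimes V_\mu$ commuting with the $H(h)$, for example a non-scalar coefficient of a transfer matrix.
\begin{itemize}
\item[(a)] The algebra $\mathcal B_\mu$ is a field, and $\mathcal B_\mu=\BK[T]$.
\item[(b)] The characteristic polynomial of $T$ is irreducible over $\BK$, with Galois group $\Sym_N$. For $N\ge5$, no eigenvalue of $T$ can be expressed by radicals.
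\item[(c)] Let $T_1,\dots,T_N$ be the eigenvalues of $T$. If $c_j\in\BK$ and $\sum_jc_jT_j\in\BK$, then all $c_j$ are equal.
\end{itemize}
\end{cor}
\begin{proof}
We have $T\in\mathcal B_\mu$. Transitivity of $G_\mu$ shows that $\mathcal B_\mu$ is a field. Since $\Sym_{N-1}$ is maximal in $\Sym_N$, there is no field strictly between $\BK$ and $\mathcal B_\mu$. This gives (a) and (b). For (c), applying the transposition of $i$ and $j$ gives $(c_i-c_j)(T_i-T_j)=0$.
\end{proof}

So any one non-scalar conserved quantity determines all the others. Moreover, a polynomial identity over $\BK$ between eigenvalues of conserved quantities, such as a TQ relation, holds on all eigenlines of $V_\mu$ as soon as it holds on one.

Finally, the whole group is already visible when a single parameter varies.

\begin{cor}
Let $\mu$ be interior. Let one inhomogeneity $z_d$ vary, or let the twist move along a coset of any non-trivial one-parameter algebraic subgroup of the adjoint torus. For generic values of the remaining parameters, the resulting spectral curve is irreducible with monodromy group $\Sym(\CX_\mu)$.
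\end{cor}
\begin{proof}
Write $\BK=\BK_0(s)$, where $s$ is the varying parameter. The group in question is the Galois group over $\overline{\BK_0}(s)$, which is normal in $G_\mu$. It contains a transposition as soon as some hypersurface $F_x=0$ is not invariant in the direction of $s$. A normal subgroup of a symmetric group containing a transposition is the whole group.

For the twist, the required non-invariance is Proposition \ref{prop: key}(a). For $z_d$, it suffices to find an admissible configuration with $a=d$. Take any $x\in\CX_\mu$. Since $\mu$ is interior, some $x_b$ does not maximize $(\cdot,x_d)$ on $\Lambda_b$. Then $x_d$ and $x_b$ lie in no common closed chamber, so some root separates $(x_d,x_b)$. By the proof of Lemma \ref{lem: separating}, a short root $\alpha$ does so too. Then $x$ is admissible for $(d,b,\alpha)$.
\end{proof}

\end{document}
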